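# Concentrated rotating vortex patches in a disk: a short proof by maximal speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wan, Wang and Zhan proved that the maximizers of a natural energy in the unit disk are rotating vortex patches, and that these patches concentrate to a Rankine vortex. We give a short, self-contained proof of their full theorem. It uses neither the Riesz rearrangement inequality nor a limiting variational problem. A virial identity and the maximum principle give one point at which the patch induces almost the largest speed that its area allows. An algebraic identity then forces the patch to be almost a disk.

## 1. The theorem, earlier proofs, and what is new

Let $D$ be the open unit disk in $\mathbb R^2=\mathbb C$. Write $B_r(a)$ for an open disk, $B_r=B_r(0)$, and $\nabla^\perp=(\partial_2,-\partial_1)$. The Green function of $D$ is

$$G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y),\qquad h(x,y)=-\frac1{2\pi}\ln|1-x\bar y|.$$

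Put $Gw(x)=\int_DG(x,y)w(y)\,dy$. Fix $\Omega>0$. For $\lambda>1/\pi$, let $\varepsilon=(\pi\lambda)^{-1/2}\in(0,1)$ and

$$K_\lambda=\Big\{w\in L^\infty(D):0\le w\le\lambda,\ \int_Dw=1\Big\},\qquad \mathcal E(w)=\frac12\int_Dw\,Gw+\frac\Omega2\int_D|x|^2w.$$

The point-vortex energy and the Rankine stream function are

$$W(x)=\frac12h(x,x)-\frac\Omega2|x|^2,\qquad V^*(y)=\begin{cases}\frac14(1-|y|^2),&|y|\le1,\\[2pt] -\frac12\ln|y|,&|y|>1.\end{cases}$$

**Theorem** (Cao–Wan–Wang–Zhan [6, Theorem 1.2]). *For every $\lambda>1/\pi$, $\mathcal E$ attains its maximum on $K_\lambda$. Let $w$ be any maximizer, and put*

$$u=Gw+\frac\Omega2|x|^2,\qquad X=\int_Dx\,w(x)\,dx.$$

*There is a number $\mu$ such that, with $A=\{u>\mu\}$ and $Z=\{u=\mu\}$,*

$$w=\lambda1_A+2\Omega1_Z\ \text{ a.e.},\qquad |Z|=0\ \text{ if }\lambda\ne2\Omega. \tag{1}$$

*The patch rotates with angular velocity $\Omega$, that is,*

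$$\int_Dw\,\nabla u\cdot\nabla^\perp\phi=0\qquad\text{for all }\phi\in C_c^\infty(D). \tag{2}$$

*Moreover, for any choice of maximizers, as $\lambda\to\infty$:*

- **(i)** *$\operatorname{diam}A\le R_0\varepsilon$, where $R_0>1$ is independent of $\lambda$;*
- **(ii)** *along a subsequence, $X$ converges to a global minimum point of $W$ in $D$;*
- **(iii)** *$\lambda^{-1}w(X+\varepsilon y)\to1_{B_1}$ weakly-star in $L^\infty(B_{R_0})$;*
- **(iv)** *$V(y):=\pi\big(u(X+\varepsilon y)-\mu\big)\to V^*(y)$ in $C^1_{\rm loc}(\mathbb R^2)$.*

### Earlier proofs

The proof in [6] adapts the method of Turkington [12], who treated $\Omega=0$ in general domains. Its asymptotic part takes eight lemmas. The Riesz rearrangement inequality and a Sobolev estimate for the energy of the core give the size of $\mu$, and then the diameter. A weak limit of the rescaled patches is shown to maximize the logarithmic energy. This limit is identified by a uniqueness lemma quoted from [12], which amounts to the equality case of Riesz's inequality. Part (iv) needs a further compactness argument on expanding domains.

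The later treatments of related problems that we know follow the same scheme. Wang and Zuo [14] identify the profile by a theorem of Burchard and Guo [2]. Cao, Li and Wang [5] use the Sobolev core estimate on the sphere. Circularity of exactly stationary patches in the plane can also be proved by moving planes [8], or by a virial identity combined with Talenti's rearrangement theorem [10].

### What is new

The contribution is the proof of (i)–(iv).

1. **Confinement (§3).** One elementary bound on $\int w(y)|x-y|^{-1}dy$ replaces the upper energy estimate and the core estimate. With Jensen's inequality, it gives both the diameter and the distance from $\partial D$.
2. **Shape (§4).** We prove roundness directly at fixed $\lambda$, from the velocity at a single point. No symmetry, uniqueness or isoperimetric theorem is invoked, and no weak limit is taken. Parts (ii)–(iv) then take a few lines each.

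The proof also gives (i) for every $\lambda>1/\pi$ with an explicit $R_0$. It gives the rates $O(\varepsilon^{1/2})$ in $L^1$ for (iii) and $O(\varepsilon^{1/4})$ for (iv), which we do not claim are sharp.

Several ingredients are classical. Section 2 compresses known arguments: strict convexity is used as in Burton [3] and [6], and the chain rule as in [7]. Deriving the diameter from a lower bound for the stream function on the patch is Turkington's plan. Section 4 combines Weinberger's subharmonic function [15] with the level-set proof of the Ahlfors–Beurling inequality [1], and it measures asymmetry by the second moment, as in [11]. We have not seen this combination used for vortex concentration. An $L^2$ version of the Ahlfors–Beurling inequality was recently proved in [13]; it is not needed here.

### Standard facts used

Besides Jensen's inequality and the weak maximum principle, we use the following textbook facts [9, Chapters 4, 7, 8].

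- **(F1)** For bounded $f$, the function $Gf$ is bounded, lies in $C^1(D)\cap W^{2,2}_{\rm loc}(D)\cap H^1_0(D)$, and solves $-\Delta Gf=f$. In particular, $\int fGf=\int|\nabla Gf|^2>0$ unless $f=0$. Potentials of bounded, compactly supported densities may be differentiated once under the integral sign.
- **(F2)** If $g\in W^{1,1}_{\rm loc}$, then $\nabla g_+=1_{\{g>0\}}\nabla g$, and $\nabla g=0$ a.e. on each level set of $g$.

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$.

## 2. Existence and structure

If $w_n\rightharpoonup w$ in $L^p(D)$ with $1<p<\infty$, then $w_n(x)w_n(y)\rightharpoonup w(x)w(y)$ in $L^p(D\times D)$. Since $G\in L^q(D\times D)$ for all finite $q$, it follows that $\mathcal E(w_n)\to\mathcal E(w)$. The set $K_\lambda$ is nonempty and weakly compact in $L^2$, so a maximizer exists.

Let $w$ be any maximizer. Since $0<1/\lambda<|D|$, there is $\mu$ with

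$$|\{u>\mu\}|\le1/\lambda\le|\{u\ge\mu\}|.$$

It is unique because $u$ is continuous and $D$ is connected. Choose a measurable $E$ with $A\subset E\subset A\cup Z$ and $|E|=1/\lambda$, and put $f=\lambda1_E-w$. Then $\int f=0$ and $(u-\mu)f\ge0$, so

$$0\ge\mathcal E(\lambda1_E)-\mathcal E(w)=\int_D(u-\mu)f+\frac12\int_DfGf\ge\frac12\int_DfGf.$$

By (F1), $w=\lambda1_E$.

By (F2), applied to $u$ and then to its first derivatives, $\nabla u=0$ and $w-2\Omega=-\Delta u=0$ a.e. on $Z$. Since $w$ takes only the values $0$ and $\lambda$, this proves (1). It also shows that $w\nabla u=\lambda\nabla(u-\mu)_+$. A gradient is orthogonal to $\nabla^\perp\phi$, which proves (2).

## 3. Confinement

Among sets $F$ of a given area, the integral of $|x-y|^{-1}$ over $y\in F$ is largest for the disk centered at $x$, because that disk is a superlevel set of the integrand. Hence

$$\int_F\frac{dy}{|x-y|}\le2\sqrt{\pi|F|},\qquad\text{and in particular}\qquad\int_D\frac{w(y)\,dy}{|x-y|}\le\frac2\varepsilon. \tag{3}$$

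For $x,y\in D$ we have

$$|x-y|\le|1-x\bar y|\le1-|x|^2+|x-y|. \tag{4}$$

The first inequality says that $G\ge0$. The second follows from $1-x\bar y=1-|x|^2+x(\bar x-\bar y)$.

**The stream function is large on all of $A$.** By (4), $|\nabla_xG(x,y)|\le1/(\pi|x-y|)$. So (3) gives

$$|\nabla u|\le\frac2{\pi\varepsilon}+\Omega.$$

Every $x\in D$ lies in a closed disk of radius $\varepsilon$ contained in $D$, namely the one centered at $(1-\varepsilon)x$. The set $A$ is open and $|A|\le\pi\varepsilon^2$, so it cannot contain this closed disk. Thus $x$ is within $2\varepsilon$ of a point where $u\le\mu$. Therefore

$$\sup_Du\le\mu+\frac4\pi+2\Omega.$$

The competitor $w_0=\lambda1_{B_\varepsilon}$ has $Gw_0(x)=\frac1{2\pi}\ln\frac1\varepsilon+\frac1\pi V^*(x/\varepsilon)$, and $V^*\ge0$ on $B_1$. Hence

$$\sup_Du\ge\int_Duw\ge2\mathcal E(w)-\frac\Omega2\ge2\mathcal E(w_0)-\frac\Omega2\ge\frac1{2\pi}\ln\frac1\varepsilon-\frac\Omega2.$$

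Since $Gw\ge\mu-\Omega/2$ on $A$, the last two displays give

$$e^{2\pi Gw(x)}\ge\frac b\varepsilon\quad\text{for all }x\in A,\qquad b:=e^{-8-6\pi\Omega}. \tag{5}$$

**Diameter.** Let $x\ne x'$ be points of $A$. Apply in turn (5), Jensen's inequality for the probability measure $w\,dy$ (with $|1-x\bar y|\le2$), the triangle inequality, and (3):

$$\frac{b^2}{\varepsilon^2}\le\int_D\frac{4\,w(y)\,dy}{|x-y|\,|x'-y|}\le\frac4{|x-x'|}\int_D\Big(\frac1{|x-y|}+\frac1{|x'-y|}\Big)w(y)\,dy\le\frac{16}{\varepsilon|x-x'|}.$$

This proves **(i)** with $R_0=16/b^2$.

**Distance from the boundary.** In the same way, using (4), every $x\in A$ satisfies

$$\frac b\varepsilon\le\int_D\frac{|1-x\bar y|}{|x-y|}\,w(y)\,dy\le1+\frac{2(1-|x|^2)}\varepsilon.$$

Hence, for $\varepsilon\le b/2$,

$$A\subset\overline{B_\rho},\qquad\rho:=\sqrt{1-b/4}<1. \tag{6}$$

## 4. The patch is almost a disk

From now on, $\lambda$ is so large that $\lambda>2\Omega$, $\varepsilon\le b/2$ and $R_0\varepsilon<1-\rho$. Then $w=\lambda1_A$ and $|X|\le\rho$. The function $V$ of (iv) is $C^1$ on the disk $D_\varepsilon=(D-X)/\varepsilon$, which contains $B_{(1-\rho)/\varepsilon}$. The open set

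$$S=(A-X)/\varepsilon=\{V>0\}$$

has area $\pi$, centroid $0$ and diameter at most $R_0$. Thus $\overline S\subset\overline{B_{R_0}}\subset D_\varepsilon$, and

$$-\Delta V=\kappa:=1-2\pi\Omega\varepsilon^2\ \text{ in }S,\qquad V=0\ \text{ on }\partial S.$$

In particular, $V$ is smooth in $S$. We need neither connectedness of $S$ nor regularity of $\partial S$.

For a bounded measurable set $T$, write

$$N_T(y)=\frac1{2\pi}\int_T\ln\frac1{|y-z|}\,dz,\qquad\nabla N_T(y)=\frac1{2\pi}\int_T\frac{z-y}{|z-y|^2}\,dz.$$

Recall that $N_{B_1}=V^*$. By (6), $|\nabla_xh(x,x')|\le1/(2\pi(1-\rho))$ for $x\in D$ and $x'\in A$. So, with $x=X+\varepsilon y$, uniformly for $y\in D_\varepsilon$,

$$\nabla V(y)-\nabla N_S(y)=\pi\varepsilon\Big(\Omega x-\int_D\nabla_xh(x,x')\,w(x')\,dx'\Big)=O(\varepsilon). \tag{7}$$

**Step 1: a point of speed at least $\frac12-C\varepsilon$.** The function $V_+$ is Lipschitz and compactly supported in $D_\varepsilon$. Integrating $\operatorname{div}(yV_+)$ and using (7), we get the virial identity

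$$2\int_SV=-\int_Sy\cdot\nabla V=\frac1{2\pi}\int_S\int_S\frac{y\cdot(y-z)}{|y-z|^2}\,dz\,dy+O(\varepsilon)=\frac\pi4+O(\varepsilon).$$

The double integral equals $|S|^2/2$, because the integrand and its image under $y\leftrightarrow z$ add up to $1$. Testing $-\Delta V$ against $V_+$ gives $\int_S|\nabla V|^2=\kappa\int_SV$. Therefore the function

$$P=|\nabla V|^2+\kappa V$$

has mean value $\frac{2\kappa}\pi\int_SV=\frac14+O(\varepsilon)$ over $S$. It is continuous on $\overline S$, and it is subharmonic in $S$:

$$\Delta P=2|\nabla^2V|^2-(\Delta V)^2=(V_{11}-V_{22})^2+4V_{12}^2\ge0.$$

So $P$ attains its maximum at some $p\in\partial S$. As $V(p)=0$, we get $|\nabla V(p)|^2\ge\frac14-C\varepsilon$. By (7), there is a unit vector $e$ with

$$e\cdot\nabla N_S(p)\ge\frac12-C\varepsilon. \tag{8}$$

**Step 2: only a near-disk induces this speed.** For $a\in\mathbb R^2$, put

$$M(a)=\int_{S\triangle B_1(a)}\big|1-|z-a|^2\big|\,dz=\int\big(1_{B_1(a)}-1_S\big)\big(1-|z-a|^2\big)\,dz=\int_S|z-a|^2\,dz-\frac\pi2.$$

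The last expression shows that $M$ is smallest at the centroid $a=0$.

Let $c=p+e$ and $B=B_1(c)$. Since $N_B=V^*(\cdot-c)$, we have $e\cdot\nabla N_B(p)=\frac12$. Expanding $|z-c|^2$ gives

$$\frac{e\cdot(z-p)}{|z-p|^2}=\frac12+\frac{1-|z-c|^2}{2|z-p|^2}.$$

Integrate this identity against $\frac1{2\pi}(1_B-1_S)$. The constant $\frac12$ drops out because $|B|=|S|$, and we obtain

$$\frac12-e\cdot\nabla N_S(p)=\frac1{4\pi}\int_{S\triangle B}\frac{\big|1-|z-c|^2\big|}{|z-p|^2}\,dz\ge\frac{M(c)}{4\pi R_0^2}. \tag{9}$$

Here we used $|z-p|\le\max(R_0,2)=R_0$ on $S\cup B$.

By (8) and (9), $M(0)\le M(c)\le C\varepsilon$. The set where $\big|1-|z|^2\big|\le\sqrt\varepsilon$ has area $2\pi\sqrt\varepsilon$. Hence

$$|S\triangle B_1|\le2\pi\sqrt\varepsilon+\frac{M(0)}{\sqrt\varepsilon}\le C\sqrt\varepsilon. \tag{10}$$

## 5. End of the proof

**Proof of (iii).** We have $\lambda^{-1}w(X+\varepsilon y)=1_S(y)$. By (10), these functions converge to $1_{B_1}$ in $L^1$. They are uniformly bounded, so they also converge weakly-star in $L^\infty$.

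**Proof of (iv).** By (7), (3) and (10), for all $y\in D_\varepsilon$,

$$|\nabla V(y)-\nabla V^*(y)|\le C\varepsilon+\frac1{2\pi}\int_{S\triangle B_1}\frac{dz}{|y-z|}\le C\varepsilon^{1/4}.$$

Moreover, $V-V^*$ vanishes somewhere in $\overline{B_{R_0}}$. Otherwise it has a strict sign there. If $V>V^*$, then $\overline{B_1}\subset S$. If $V<V^*$, then $\overline S\subset B_1$. Both are impossible, since $S$ and $B_1$ are bounded open sets of the same positive area. Consequently

$$|V(y)-V^*(y)|\le C(1+|y|)\,\varepsilon^{1/4}\qquad\text{on }D_\varepsilon.$$

Since $D_\varepsilon\supset B_{(1-\rho)/\varepsilon}$, this proves (iv).

**Proof of (ii).** Let $T\subset\overline{B_{R_0}}$ have area $\pi$, and let $a$ range over a fixed compact subset of $D$. For small $\varepsilon$, a change of variables and the smoothness of $h$ give, uniformly in $T$ and $a$,

$$\mathcal E(\lambda1_{a+\varepsilon T})=\frac1{4\pi}\ln\frac1\varepsilon+\frac1{2\pi^2}\int_TN_T-W(a)+O(\varepsilon).$$

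Since $W\to+\infty$ at $\partial D$, it has a minimum point $a_0\in D$. Compare the maximizer $w=\lambda1_{X+\varepsilon S}$ with $\lambda1_{a_0+\varepsilon B_1}$. By the symmetry of the logarithmic kernel,

$$W(X)-W(a_0)\le\frac1{2\pi^2}\int(1_S-1_{B_1})(N_S+N_{B_1})+C\varepsilon\le C\sqrt\varepsilon.$$

The last step uses (10) and the uniform boundedness of $N_S$ and $N_{B_1}$ on $\overline{B_{R_0}}$. As $|X|\le\rho$, every sequence $\lambda\to\infty$ has a subsequence along which $X$ converges in $D$, and the limit minimizes $W$. This completes the proof of the theorem. $\qquad\blacksquare$

## Appendix: orbital stability

The second result of [6] is not part of the theorem above, but it also follows quickly from §2. Fix $\lambda>1/\pi$ and $3/2\le p<\infty$, and let $\mathcal S_\lambda$ be the set of maximizers.

As in [6], we take as input the conservation laws of Burton [4], in the form stated in [6, Theorem A]. Every weak solution $\omega\in L^\infty((0,\infty);L^p(D))$ of

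$$\partial_t\omega+\operatorname{div}(\omega\nabla^\perp G\omega)=0$$

is continuous in time with values in $L^p$. It conserves its distribution function, $\int\omega\,G\omega$ and $\int|x|^2\omega$.

**Proposition** ([6, Theorem 1.6]). *If $\omega_n$ are such solutions and $\operatorname{dist}_{L^p}(\omega_n(0),\mathcal S_\lambda)\to0$, then $\operatorname{dist}_{L^p}(\omega_n(t_n),\mathcal S_\lambda)\to0$ for any times $t_n\ge0$.*

*Proof.* By §2, every maximizer has the form $\lambda1_E$ with $|E|=1/\lambda$, so its $L^p$ norm is $\lambda^{1-1/p}$. Put $g_n=\omega_n(t_n)$. Then

$$\|g_n\|_p\to\lambda^{1-1/p},\qquad\int_Dg_n\to1,\qquad\big\|\operatorname{dist}(g_n(\cdot),[0,\lambda])\big\|_p\to0,\qquad\mathcal E(g_n)\to\max_{K_\lambda}\mathcal E.$$

Indeed, all four quantities are conserved, are Lipschitz on bounded subsets of $L^p$, and take the stated values on $\mathcal S_\lambda$.

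Every subsequence of $(g_n)$ therefore has a further subsequence converging weakly to some $g\in K_\lambda$. By weak continuity of $\mathcal E$, $g$ is a maximizer. Hence $\|g_n\|_p\to\|g\|_p$, and the convergence is strong by uniform convexity. $\qquad\blacksquare$
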